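\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\jfn}{\mathsf{j}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[SHF is a black noise: a short proof]{A Short Proof that the Stochastic Heat Flow is a Black Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

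\begin{abstract}
We give a short proof of the theorem of Gu and Tsai \cite{GT25} that the critical 2$d$ stochastic heat flow is a black noise.
Harris' inequality bounds the conditional variance of a Lipschitz observable by that of a linear one, and the latter is given by the known second moment formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{SHF formulation}
In this note, we reprove the result of \cite{GT25} that the Stochastic Heat Flow (SHF) generates a black noise.
The SHF was obtained in \cite{CSZ23} from directed polymers, and in \cite{Tsa24}, as a continuous process, from the stochastic heat equation with a mollified noise.
We use the second construction and do almost all of the work before the limit is taken.
At that stage the solution is an increasing function of the noise, so a correlation inequality is available.
One application of it reduces the theorem to a second moment.

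\subsection{Main result}
Let $M_+(\R^4)$ be the space of locally finite positive measures on $\R^4$ with the vague topology, let $\R^2_{\leq}=\{(s,t)\in\R^2:s\leq t\}$, and give
\[
\Omega=C(\R^2_{\leq},M_+(\R^4))
\]
the topology of locally uniform convergence.
We write $\mu_{s,t}f$ for the integral of $f$ against $\mu_{s,t}$.
The maps $\mu\mapsto\mu_{s',t'}f$, with $f\in C_c(\R^4)$ and $s'\leq t'$, generate a $\sigma$-algebra $\F$.
Those with $[s',t']\subset[s,t]$ generate $\F_{s,t}$.

Fix $\theta\in\R$ and an even function $\varphi\in C_c^\infty(\R^2)$ with $\varphi\geq0$ and $\int\varphi=1$.
Let $\xi$ be a white noise on $\R\times\R^2$, and let $\xi^\eps$ be its convolution in space with $\varphi^\eps=\eps^{-2}\varphi(\cdot/\eps)$.
With $\Phi=\varphi\star\varphi$ and $\gamma$ the Euler--Mascheroni constant, put
\[
\beta^\eps=\frac{2\pi}{|\log\eps|}+\frac{\pi}{|\log\eps|^2}\Big(\theta-2\log2+2\gamma+2\int_{\R^4}\dd x\,\dd x'\,\Phi(x)\Phi(x')\log|x-x'|\Big),
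\]
and take $\eps$ small enough that $\beta^\eps>0$.
Consider the fundamental solution $Z^\eps_{s,t}(x',x)$ of the It\^o equation
\begin{equation}\label{e.she}
\partial_tZ^\eps=\tfrac12\Delta_xZ^\eps+\sqrt{\beta^\eps}\,Z^\eps\xi^\eps,
\qquad Z^\eps_{s,s}(x',\cdot)=\delta_{x'}.
\end{equation}
The measures $Z^\eps_{s,t}(x',x)\,\dd x'\dd x$ form a random element $Z^\eps$ of $\Omega$.
The construction of the SHF in \cite[Proposition~1.5]{Tsa24} states that
\begin{equation}\label{e.conv}
Z^\eps\Rightarrow Z\quad\text{in law in }\Omega,\text{ as }\eps\to0,
\end{equation}
where $Z$ is the SHF with parameter $\theta$.
Its law $\PP$ is the one specified by the axioms of \cite{Tsa24} and studied in \cite{GT25}.

With the $\sigma$-algebras $\F_{s,t}$ and the time shifts, $(\Omega,\F,\PP)$ is a noise in the sense of \cite{Tsi04}.
Its first chaos is
\[
H_1=\big\{Y\in L^2(\Omega):\EE[Y|\F_{s,t}]=\EE[Y|\F_{s,u}]+\EE[Y|\F_{u,t}]\text{ whenever }s<u<t\big\},
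\]
and the noise is called black when this space is trivial.

\begin{theorem}[{\cite[Theorem~1.1]{GT25}}]\label{t.main}
For every $\theta\in\R$, the SHF is a black noise: $H_1=\{0\}$.
\end{theorem}

\subsection{Discussion on monotonicity}
As in \cite{GT25}, we show that conditioning a Lipschitz observable $X$ on a time interval of length $\delta$ leaves a variance of $O(\delta/|\log\delta|)$.
For a linear observable, this is a second moment calculation.
The difficulty lies in the nonlinearity of $X$.

In \cite{GT25}, the nonlinearity is treated by factoring the SHF into three pieces through a renormalized Chapman--Kolmogorov product and Taylor expanding in the middle piece.
The linear term is estimated with independent replicas.
The remainder requires a short-time fourth moment bound, \cite[Lemma~3.1]{Tsa24}, which comes from the four-particle delta-Bose gas.

We replace all of these steps by one observation.
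There is a linear observable $L$ such that $L+X$ and $L-X$ are both increasing functions of the noise in \eqref{e.she}.
Their conditional expectations are then increasing as well, hence positively correlated.
Since
\[
\cov(A+B,A-B)=\Var A-\Var B,
\]
the conditional expectation of $X$ has no more variance than that of $L$.

The cost is that we refer to the pre-limiting model, whereas \cite{GT25} argues from the axioms.
The convergence \eqref{e.conv}, whose proof does use higher moments, serves only to identify the limit: our argument gives $H_1=\{0\}$ for any subsequential limit of $Z^\eps$, without knowing that the limit is unique.
Blackness itself comes from the second moment formula \eqref{e.second}.
In one space dimension the same comparison holds, but the linear observable has a conditional variance of order $\delta$, in agreement with the noise there being white.

\subsection{Some related literature}
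Black noises were introduced in \cite{TV98}; see \cite{Tsi04} for the general theory.
Examples include critical planar percolation \cite{SS11} and the directed landscape \cite{HP24,GGH26}.
The closest work to ours is \cite{GT25}.
We take from it the use of bounded cylinder observables, the form of the variance bound, and the final second moment estimate.
The reduction to such a bound goes back to Tsirelson's criterion \cite[Section~7a]{Tsi04}, which is also the starting point of \cite{HP24}.
We need only its easy direction, and prove it below.

The device of controlling a non-monotone function of positively correlated variables by a linear function that dominates its increments is due to Newman \cite{New80}, who used it to prove central limit theorems.
Positive association for stochastic heat equations is also known; see \cite[Appendix~A]{CKNP20}.
What we add is the application of this device to conditional expectations, and through them to black noise.
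In a related spirit, \cite{CD25} uses the stability of influences under Lipschitz maps, together with hypercontractivity, to show that critical polymer partition functions become independent of the white noise arising from their disorder.
For \eqref{e.she}, the corresponding independence is derived from Theorem~\ref{t.main} in \cite[Corollary~1.2]{GT25}.

\section{Proof of Theorem~\ref{t.main}}

\subsection{Reduction to a variance bound}\label{s.reduction}
For $s<t$, let $S_{s,t}$ consist of the functions on $\Omega$ of the form
\begin{equation}\label{e.X}
X(\mu)=h(\mu_{s_1,t_1}f_1,\ldots,\mu_{s_N,t_N}f_N),
\end{equation}
where $h$ is bounded and Lipschitz, $f_i\in C_c(\R^4)$, and $[s_i,t_i]\subset[s,t]$.
Let $S=\bigcup_{s<t}S_{s,t}$.
These functions are bounded and continuous.
The set $S_{s,t}$ is an algebra that contains the constants and generates $\F_{s,t}$, so it is dense in $L^2(\F_{s,t})$ by the functional monotone class theorem.
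In the same way, $S$ is dense in $L^2(\Omega)$.

Set
\[
\jfn(u)=\int_0^\infty\dd v\,\frac{u^{v-1}e^{\theta v}}{\Gamma(v)},
\qquad
J(\delta)=\int_0^\delta\dd u\,\jfn(u)=\int_0^\infty\dd v\,\frac{(\delta e^{\theta})^v}{\Gamma(v+1)}.
\]
Because $\Gamma(v+1)\geq\frac12$, we have $J(\delta)\leq2/(\log(1/\delta)-\theta)$ for $\delta<e^{-\theta}$.
In particular, $J(\delta)\to0$ as $\delta\to0$.
We will prove that each $X\in S$ admits a constant $C$ such that
\begin{equation}\label{e.key}
\Var\EE[X|\F_{s,t}]\leq C\,(t-s)\,J(t-s)\qquad\text{for all }s<t.
\end{equation}

To see that \eqref{e.key} implies the theorem, take $Y\in H_1$ and $X\in S_{a,b}$.
Taking expectations in the definition of $H_1$ gives $\EE Y=0$.
Cut $[a,b]$ into intervals $I_1,\ldots,I_n$ of length $\delta=(b-a)/n$, and put $Y_j=\EE[Y|\F_{I_j}]$.
Then $\sum_jY_j=\EE[Y|\F_{a,b}]$, and so $\sum_j\EE Y_j^2=\EE[Y\sum_jY_j]\leq\EE Y^2$.
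By the Cauchy--Schwarz inequality and \eqref{e.key},
\[
|\EE[XY]|=\Big|\sum_{j=1}^n\cov\big(\EE[X|\F_{I_j}],Y_j\big)\Big|
\leq\big(C\,(b-a)\,J(\delta)\,\EE Y^2\big)^{1/2}.
\]
Sending $n\to\infty$ shows that $Y$ is orthogonal to the dense set $S$.
Hence $Y=0$.

\subsection{Properties of the mollified equation}
Besides \eqref{e.conv}, we use three known facts.
Below, $\hk(u)$ is the heat semigroup $e^{u\Delta/2}$ on $\R^2$, $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product, and $\G_{s,t}$ is the completed $\sigma$-algebra generated by $\xi$ on $[s,t]\times\R^2$.
We use $\EE$ for the expectation over $\xi$ as well.

\smallskip
\noindent\emph{The Feynman--Kac formula.}
For $k\in L^2(\R^3)$, write $\cE(k)=\exp(\xi(k)-\frac12\|k\|_2^2)$.
For a planar path $B$, let
\[
k^B_{a,b}(r,y)=\sqrt{\beta^\eps}\,\ind_{[a,b]}(r)\,\varphi^\eps(B_r-y).
\]
This function is nonnegative, and its $L^2$ norm does not depend on $B$.
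If $\mathsf{E}_{a,x}$ denotes the average over a Brownian motion $B$ with $B_a=x$, then
\begin{equation}\label{e.FK}
Z^\eps_{a,b}f=\int_{\R^2}\dd x\;\mathsf{E}_{a,x}\big[f(B_a,B_b)\,\cE(k^B_{a,b})\big].
\end{equation}
See \cite{BC95} for this formula.
It holds in any dimension, since the two sides have the same Wiener chaos expansion.
We use it for $f\in C_c(\R^4)$ and for $f=g\otimes g'$ with $g,g'\in L^1\cap L^\infty$.
In both cases it shows that $Z^\eps_{a,b}f$ is square integrable and $\G_{a,b}$-measurable.

\smallskip
\noindent\emph{The second moment.}
Let $g,g'\in L^1\cap L^\infty$ and $\delta=b-a>0$.
By \cite{BC98}, or the case $n=2$ of \cite[Theorem~1.1]{GQT21},
\begin{equation}\label{e.second}
\begin{aligned}
&\lim_{\eps\to0}\Var\big[Z^\eps_{a,b}\,g\otimes g'\big]\\
&\qquad=4\pi\int_{u+u'+u''=\delta}\dd u\,\dd u'\,\jfn(u')\,
\big\langle(\hk(u)g)^2,\ \hk(\tfrac{u'}{2})\big[(\hk(u'')g')^2\big]\big\rangle,
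\end{aligned}
\end{equation}
where $u,u',u''>0$.
The heat semigroup is a contraction on $L^2$ and on $L^\infty$, so the inner product is at most $\|g\|_2^2\|g'\|_\infty^2$.
Therefore
\begin{equation}\label{e.second.bd}
\lim_{\eps\to0}\Var\big[Z^\eps_{a,b}\,g\otimes g'\big]\leq4\pi\|g\|_2^2\,\|g'\|_\infty^2\,\delta J(\delta).
\end{equation}

\smallskip
\noindent\emph{Harris' inequality} \cite{Har60,EPW67}.
Let $\zeta=(\zeta_1,\ldots,\zeta_m)$ have independent real coordinates, and let $F_1,F_2:\R^m\to\R$ be nondecreasing in each coordinate, with $F_1(\zeta),F_2(\zeta)\in L^2$.
Then $\cov(F_1(\zeta),F_2(\zeta))\geq0$.

\subsection{Proving the variance bound \eqref{e.key}}
Fix $s<t$ and any $X\in S$, written as in \eqref{e.X}.
Choose $K$ such that $|h(y)-h(y')|\leq K\sum_i|y_i-y_i'|$, and a nonnegative $g\in C_c(\R^2)$ such that $K|f_i|\leq g\otimes g$ for all $i$.
Define the linear observable
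\[
L(\mu)=\sum_{i=1}^N\mu_{s_i,t_i}\,g\otimes g.
\]
If $\mu_{s_i,t_i}\leq\mu'_{s_i,t_i}$ as measures for every $i$, then
\begin{equation}\label{e.dom}
|X(\mu')-X(\mu)|\leq K\sum_{i=1}^N(\mu'_{s_i,t_i}-\mu_{s_i,t_i})|f_i|\leq L(\mu')-L(\mu).
\end{equation}
Thus $L+X$ and $L-X$ are nondecreasing functions of these $N$ measures.
Write $X^\eps=X(Z^\eps)$ and $L^\eps=L(Z^\eps)$.

We first compare $X^\eps$ with $L^\eps$ for fixed $\eps$, and then let $\eps\to0$.

\subsubsection{Comparison with the linear observable}

\begin{lemma}\label{l.compare}
We have $\Var\EE[X^\eps|\G_{s,t}]\leq\Var\EE[L^\eps|\G_{s,t}]$.
\end{lemma}

\begin{proof}
Tile $[s,t]\times[-n,n]^2$ by boxes $Q_1,\ldots,Q_m$ with sides $2^{-n}(t-s)$, $2^{-n}$, $2^{-n}$.
Put $e_j=|Q_j|^{-1/2}\ind_{Q_j}$ and $\zeta_j=\xi(e_j)$.
The $\zeta_j$ are independent standard Gaussians.
They are also independent of $\xi^\perp$, the restriction of $\xi$ to the orthogonal complement of $e_1,\ldots,e_m$ in $L^2(\R^3)$.

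Decompose $k=k^B_{s_i,t_i}$ as $k^\perp+\sum_jc_je_j$, where $c_j=\langle k,e_j\rangle$.
Then
\[
\cE(k)=\cE(k^\perp)\prod_{j=1}^m e^{c_j\zeta_j-c_j^2/2},
\qquad 0\leq c_j\leq\|k\|_2,
\]
and $\cE(k^\perp)$ is a positive function of $B$ and $\xi^\perp$.
Inserting this into \eqref{e.FK} expresses each measure $Z^\eps_{s_i,t_i}$ as a function of $(\zeta,\xi^\perp)$ that is nondecreasing in every $\zeta_j$.
By \eqref{e.dom}, $L^\eps+X^\eps$ and $L^\eps-X^\eps$ are nondecreasing in every $\zeta_j$ too.
Integrating out $\xi^\perp$ preserves this property, and gives finite values because $X$ and the $c_j$ are bounded.
So Harris' inequality applies to the two functions $\EE[L^\eps\pm X^\eps|\zeta]$ of $\zeta$, and yields
\[
0\leq\cov\big(\EE[L^\eps+X^\eps|\zeta],\,\EE[L^\eps-X^\eps|\zeta]\big)=\Var\EE[L^\eps|\zeta]-\Var\EE[X^\eps|\zeta].
\]
As $n\to\infty$, the $\sigma$-algebras $\sigma(\zeta)$ increase, and they generate $\G_{s,t}$ up to null sets.
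The lemma follows from $L^2$ martingale convergence.
\end{proof}

\subsubsection{Passing to the limit}
Consider the $i$th term of $L^\eps$.
If $[s_i,t_i]\cap[s,t]$ is empty or a point, this term is independent of $\G_{s,t}$.
Otherwise, call the intersection $[a,b]$.
We have $\EE[\cE(k^B_{s_i,t_i})|\G_{s,t}]=\cE(k^B_{a,b})$, so \eqref{e.FK} and the Markov property of $B$ give
\[
\EE\big[Z^\eps_{s_i,t_i}\,g\otimes g\,\big|\,\G_{s,t}\big]=Z^\eps_{a,b}\,\big(\hk(a-s_i)g\big)\otimes\big(\hk(t_i-b)g\big).
\]
Apply \eqref{e.second.bd} to each such term, noting that $b-a\leq t-s$ and that $J$ is increasing.
With Lemma~\ref{l.compare} and the triangle inequality in $L^2$, we get
\begin{equation}\label{e.prelimit}
\limsup_{\eps\to0}\Var\EE[X^\eps|\G_{s,t}]\leq C\,(t-s)\,J(t-s),
\qquad C=4\pi N^2\|g\|_2^2\|g\|_\infty^2.
\end{equation}

Now take $G\in S_{s,t}$.
The random variable $G^\eps=G(Z^\eps)$ is $\G_{s,t}$-measurable, so
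\[
\cov(X^\eps,G^\eps)^2=\cov\big(\EE[X^\eps|\G_{s,t}],G^\eps\big)^2\leq\Var\EE[X^\eps|\G_{s,t}]\cdot\EE(G^\eps)^2.
\]
Since $X$ and $G$ are bounded and continuous on $\Omega$, \eqref{e.conv} and \eqref{e.prelimit} give
\[
\cov(X,G)^2\leq C\,(t-s)\,J(t-s)\,\EE G^2.
\]
By density, this holds for every $G\in L^2(\F_{s,t})$.
For $G=\EE[X|\F_{s,t}]-\EE X$, both $\cov(X,G)$ and $\EE G^2$ equal $\Var\EE[X|\F_{s,t}]$.
This proves \eqref{e.key}, and with it Theorem~\ref{t.main}.
\qed

\end{document}
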